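\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_no_number}{Theorem}

\begin{document}

\title{On the Intermediate Phase of Qudit Toric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

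\begin{abstract}
	We prove that, for all sufficiently large $N$, the toric code over $\Z_N$ has a whole interval of noise strengths
	in which its logical information is neither fully protected nor fully lost as the system grows.
	For clock noise with $1\ll\beta\ll N^2$ the coherent information is $\log(2\pi\beta/\eu)+o(1)$, uniformly in the size of the torus.
	The proof rests on a multiscale decoder which estimates the flux of a random flow when its divergence is known only modulo one.
	The phase occurs for every symmetric error law that is narrow on the scale $N$ and smooth on the scale $1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The toric code goes back to Kitaev \cite{kitaev2003}.
Its behavior under independent errors was analyzed by Dennis, Kitaev, Landahl and Preskill \cite{dennis2002},
who showed that weak noise can be corrected with probability tending to one
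and identified optimal decoding with a disordered spin system on the Nishimori line \cite{nishimori1981}.
For the code over $\Z_N$ and errors that favor small shifts, this system is the planar clock model with random phase shifts.
Without disorder, the clock model was predicted in \cite{elitzur1979, jose1977} to have, for $N\geq5$, a massless phase between the ordered and the disordered one.
Fr\"ohlich and Spencer \cite{frohlich1981} proved this for large $N$ in their work on the Berezinskii--Kosterlitz--Thouless transition;
see \cite{engelenburg2023} for a later approach to that transition.
The effect of random phase shifts has been studied by renormalization heuristics and simulations, see e.g.\ \cite{alba2009, rubinstein1983}.
Rigorous results on the Nishimori line include long range order in dimension at least three \cite{abbe2018, garban2022}
and its absence for circle-valued spins in the plane \cite{abbe2018}.
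Garban and Sep\'ulveda \cite{garban2024} established a transition of Kosterlitz--Thouless type in a related inference problem,
the reconstruction of a Gaussian free field from its values modulo a constant.

The subject has recently gained importance in the theory of mixed quantum states, where the \emph{coherent information} serves as an order parameter \cite{fan2024}.
Under shift errors this quantity lies between $0$ and $2\log N$, and the customary picture is that it jumps from one extreme to the other at a single threshold.
Vijay and Lee \cite{vijay2025} predicted, with the support of simulations, that this picture is wrong for $N\geq5$:
there should be an \emph{information critical phase} in which the coherent information stays strictly between the extremes in the thermodynamic limit.
Estimates for the two resulting thresholds are given by Mukherjee and Trebst \cite{mukherjee2026}.
To our knowledge, the prediction has not been proved for any $N$.

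\subsection*{Contribution of this article}

We prove that the intermediate phase exists for all large $N$, and we compute the coherent information in its interior.
Let $I_L(\mu)$ denote the coherent information of the code on the $L\times L$ torus
when the qudits are shifted independently according to a law $\mu$ on $\Z_N$; the definitions are given in Section~\ref{sec:preliminaries}.
\emph{Clock noise} is the law
\begin{align}
	\label{eq:clock}
	\mu_\beta(k) \propto \exp\big(\beta\cos(2\pi k/N)\big), \qquad k\in\Z_N.
\end{align}
Our main result, which is part of Theorem~\ref{thm:clock}, reads as follows.

\begin{theorem_no_number}
	For every $\varepsilon>0$ there is a number $K$ such that
	\[ \abs[\Big]{I_L(\mu_\beta)-\log\frac{2\pi\beta}{\eu}}\leq\varepsilon \]
	for all $N$ and $\beta$ with $K\leq\beta\leq N^2/K$ and all $L\geq2$.
\end{theorem_no_number}

The essential point is that $K$ does not depend on $L$.
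For each fixed large $N$ there are thus at least three phases (Corollary~\ref{cor:three-phases}).
We also show that the logical error which remains after decoding is approximately Gaussian, with the same width as the error on a single qudit.
In this regime the code performs about as well as two unprotected qudits, however large it is made.

For composite $N$ and specially chosen noise, intermediate values can arise for a trivial reason: a subgroup of $\Z_N$ may be lost while the quotient is protected.
This mechanism yields only finitely many values and is not available for prime $N$, which the theorem includes.
On the other hand, our constants are very large. As in \cite{frohlich1981}, the predicted range $N\geq5$ is not reached.
Nor do we prove that $I_L(\mu_\beta)$ converges as $L\to\infty$, or treat the Markov length considered in \cite{vijay2025}.

Both the upper and the lower bound come from the following statement about real flows, which is Theorem~\ref{thm:flux}.
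Here $\partial\xi$ is the divergence of a flow $\xi$, the numbers $W_1(\xi)$ and $W_2(\xi)$ are its fluxes through two fixed cuts of the torus,
and $\norm{t}$ is the distance from $t$ to $\Z$.

\begin{theorem_no_number}
	Let the values of $\xi$ on the edges of the $L\times L$ torus be independent copies of a symmetric random variable in $[-\frac12,\frac12]$
	with second moment $v$ and fourth moment $\kappa$.
	For $i=1,2$ there is a measurable function $F_i$ such that
	\[ \big(\EE\norm{W_i(\xi)-F_i(\partial\xi \bmod 1)}^2\big)^{1/2}\leq v^{1/2}+C\kappa^{2/5}, \]
	where $C$ is an absolute constant.
\end{theorem_no_number}

If the divergence were known exactly, a linear estimator would achieve the error $v^{1/2}$.
Reduction modulo one hides a positive density of integer charges, and the task is to turn them into dipoles whose effects cancel on average.
The decomposition into neutral clusters on a sequence of scales is an idea of Fr\"ohlich and Spencer \cite{frohlich1981}.
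Our treatment of sparse errors follows the hierarchical schemes of G\'acs \cite{gacs1986} and of Bravyi and Haah \cite{bravyi2013}.
In contrast to the situation in \cite{bravyi2013}, the charges are not observed.
We measure them with logarithmic cut-off functions, as they appear in \cite{mcbryan1977}.

In Section~\ref{sec:general-noise} we apply this theorem twice, to the noise and to its Fourier dual.
The second application shows that decoding cannot be perfect; it uses a form of the duality of channels studied by Renes \cite{renes2018}.
This yields an intermediate phase for general error laws (Theorem~\ref{thm:general}).
Clock noise is treated in Section~\ref{sec:clock}.

\section{Notation and terminology}
\label{sec:preliminaries}

Let $L,N\geq2$ be integers. The letter $C$ denotes absolute constants, which may change from line to line.
Logarithms are natural, $H$ denotes Shannon entropy and $D(\,\cdot\mid\cdot\,)$ relative entropy.
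For $t$ in $\R$ or $\R/\Z$ we write $\norm{t}$ for the distance from $t$ to $\Z$.

\subsection*{Flows on the torus}

Let $V\coloneqq(\Z/L\Z)^2$, with unit vectors $\be_1,\be_2$ and the metric $d$ induced by the maximum norm.
The closed ball $B(x,r)$ has at most $(2r+1)^2$ points, hence at most $9r^2$ if $r\geq1$.
The set of edges is $E\coloneqq V\times\{1,2\}$. The edge $(x,i)$ leads from $x$ to $x+\be_i$, and we call $x$ its \emph{position}.

A \emph{flow} is a function $\xi$ on $E$ with values in an abelian group. Its \emph{divergence} and its \emph{fluxes} are
\[
	\partial\xi(x)\coloneqq\sum_{i=1}^2\big(\xi(x,i)-\xi(x-\be_i,i)\big),
	\qquad
	W_i(\xi)\coloneqq\sum_{x:\,x_i=0}\xi(x,i),
\]
and we set $W\coloneqq(W_1,W_2)$.
The sum of $\partial\xi$ over $\{x_i=t\}$ is the difference of the fluxes through the two adjacent cuts.
So a flow without divergence has the same flux through all $L$ parallel cuts.
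For real flows, summation by parts gives
\begin{align}
	\label{eq:flux-formula}
	W_i(\xi)=\frac1L\applied{\tau_i}{\partial\xi}+\frac1L\sum_{x\in V}\xi(x,i),
\end{align}
where $\tau_i(x)\in\{1,\dots,L\}$ represents $x_i$ and $\applied{\cdot}{\cdot}$ is the standard pairing.
Likewise, $\applied{\psi}{\partial\xi}=-\applied{\nabla\psi}{\xi}$, where $\nabla\psi(x,i)\coloneqq\psi(x+\be_i)-\psi(x)$.

We fix a total order on $V$ and, for all $x,y\in V$, the unit flow $\gamma_{x,y}$ along a shortest lattice path from $x$ to $y$.
Thus $\partial\gamma_{x,y}=\delta_x-\delta_y$ and $\abs{\gamma_{x,y}}\leq1$, and the edges of the path have their positions in $B(x,d(x,y))$.

The \emph{$r$-clusters} of a set $X\subseteq V$ are the connected components of the graph on $X$ that joins points at distance at most $r$.
If a chain with steps of length at most $r$ is covered by $n$ sets of diameter at most $a$, then its endpoints have distance at most $n(a+r)$.
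To see this, jump repeatedly to the last point of the chain in the current covering set.

\subsection*{The toric code}

For $\sigma$ in the range of $\partial\colon\Z_N^E\to\Z_N^V$ and $w\in\Z_N^2$, let $\lvert\sigma,w\rangle\in\ell^2(\Z_N^E)$ be the normalized indicator function of
\[ X_{\sigma,w}\coloneqq\{\xi\in\Z_N^E:\partial\xi=\sigma,\ W(\xi)=w\}. \]
The \emph{toric code} is the span of the $N^2$ vectors $\lvert0,w\rangle$.
An \emph{error} $\xi\in\Z_N^E$ acts by translation and maps $\lvert0,w\rangle$ to $\lvert\partial\xi,w+W(\xi)\rangle$.
The \emph{syndrome} $\partial\xi$ can be measured, and decoding amounts to guessing $W(\xi)$ from it.

Let the coordinates of $\xi$ be independent with law $\mu$, and set $p(\sigma,w)\coloneqq\PP(\xi\in X_{\sigma,w})$.
The success probability of an optimal decoder is
\[ P_L(\mu)\coloneqq\sum_\sigma\max_w p(\sigma,w). \]
To define the coherent information, entangle the code maximally with a reference system and apply the noise.
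Then $I_L(\mu)$ is the von Neumann entropy of the qudits minus that of the joint system.
Errors from different sets $X_{\sigma,w}$ produce orthogonal joint states, so these entropies are $H(\partial\xi)+2\log N$ and $H(\partial\xi,W(\xi))$. Hence
\begin{align}
	\label{eq:coherent-information}
	I_L(\mu)=2\log N-H\big(W(\xi)\mid\partial\xi\big).
\end{align}
Only this classical formula is used below.
For $\mu=\mu_\beta$, the numbers $p(\partial\xi,w)$ are proportional to the partition functions
of the clock model with phase shifts $\xi$ under the $N^2$ twisted boundary conditions.

\section{The Flux of a Random Flow}
\label{sec:flux}

In this section the variables $\xi(x,i)$ are independent copies of a symmetric random variable in $[-\frac12,\frac12]$
with second moment $v$ and fourth moment $\kappa$.
To break ties we use uniform signs $\chi(x)$, $x\in V$, which are independent of each other and of $\xi$.

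A random field on $V$ or $E$ is called \emph{$R$-local} if its values at position $x$ are measurable functions of the values of $\xi$ and $\chi$ at positions in $B(x,R)$.
Values at positions with pairwise distances greater than $2R$ are then independent.
The field is called \emph{odd} if it changes sign when $(\xi,\chi)$ is replaced by $(-\xi,-\chi)$. Bounded odd fields are centered.
The following estimates come from a standard coloring argument, see \cite{janson2004}.

\begin{lemma}
	\label{lem:concentration}
	Let $R\geq1$ and let $m$ be an odd $R$-local flow with $\abs{m}\leq R$ and $50R^2\,\EE\, m(x,i)^2\leq a$ for all edges. Let $g\in\R^E$.
	\begin{enumerate}[\upshape (a)]
		\item One has $\EE\applied{g}{m}^2\leq a\norm{g}_2^2$.
		\item If $50R^3\norm{g}_\infty\leq1$, then $\EE\exp\applied{g}{m}\leq\exp(a\norm{g}_2^2)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	At most $2(4R+1)^2\leq50R^2$ edges have their position in a ball of radius $2R$.
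	A greedy coloring therefore splits $E$ into $n\leq50R^2$ classes, on each of which the values of $m$ are independent.
	Let $g_1,\dots,g_n$ be the restrictions of $g$ to the classes.
	Assertion (a) follows from $\applied{g}{m}^2\leq n\sum_l\applied{g_l}{m}^2$.
	For (b) we use H\"older's inequality and $\eu^t\leq1+t+t^2$ for $\abs{t}\leq1$:
	\[
		\EE\exp\applied{g}{m}\leq\prod_{l=1}^n\big(\EE\exp\applied{ng_l}{m}\big)^{1/n}
		\leq\prod_{l=1}^n\exp\Big(\frac{na}{50R^2}\norm{g_l}_2^2\Big)\leq\exp(a\norm{g}_2^2). \qedhere
	\]
\end{proof}

Next we introduce the functions with which charges are measured.
Let $R\geq3$ and $a\in\{4,10\}$, and let $S\subseteq V$ have between $1$ and $30$ elements.
The associated \emph{test function} at scale $R$ is
\[
	\psi^a_S(y)\coloneqq
	\begin{cases}
		1 & \text{if } d(y,S)\leq R^a,\\
		a+1-\dfrac{\log d(y,S)}{\log R} & \text{if } R^a\leq d(y,S)\leq R^{a+1},\\
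		0 & \text{if } d(y,S)\geq R^{a+1}.
	\end{cases}
\]
It satisfies
\begin{align}
	\label{eq:test-functions}
	\abs{\psi_S^a(y)-\psi_S^a(y')}\leq\frac{d(y,y')}{R^a\log R}
	\qquad\text{and}\qquad
	\norm{\nabla\psi^a_S}_2^2\leq\frac{C}{\log R}.
\end{align}
The first bound is clear. Since $\psi_S^a=\max_{z\in S}\psi^a_{\{z\}}$, it suffices to check the second one for $S=\{z\}$.
At most $16t$ edges have their position at distance $t\geq1$ from $z$.
On them the gradient is at most $C/(t\log R)$, and it vanishes unless $R^a-1\leq t\leq R^{a+1}+1$. Summation over $t$ gives the bound.

\begin{theorem}
	\label{thm:flux}
	For $i=1,2$ there is a measurable function $F_i\colon(\R/\Z)^V\to\R$ such that
	\[ \big(\EE\norm{W_i(\xi)-F_i(\partial\xi \bmod 1)}^2\big)^{1/2}\leq v^{1/2}+C\kappa^{2/5}. \]
\end{theorem}

\begin{proof}
	The left hand side is at most $\frac12$, and the case $\kappa=0$ is trivial.
	So we may assume that $\kappa$ is positive and smaller than a suitable absolute constant.
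	Define scales by
	\[ R_0^{-1000}=4\cdot8^4\kappa \qquad\text{and}\qquad R_{k+1}\coloneqq R_k^{30}. \]
	Then $R_0$ is as large as we wish, which we use without further comment.
	Set $v_0\coloneqq v$ and $v_k\coloneqq R_{k-1}^{-850}$ for $k\geq1$.
	Since $v\leq\kappa^{1/2}$, the number $\sup_k4^kv_k$ is as small as we wish.

	We construct fields $b_k,q_k$ on $V$ and flows $m_k$, where $m_0=\xi$, with the following properties:
	\begin{enumerate}[(a)]
		\item One has $b_k=\partial(m_0+\dots+m_k)+q_k$, and $b_k$ is a function of $\partial\xi\bmod1$ and $\chi$.
		\item The fields $b_k$, $q_k$ and $m_k$ are odd and $R_k$-local, and $\abs{q_k},\abs{m_k}\leq R_k$.
		\item The field $q_k$ is integer-valued and $\PP(q_k(x)\neq0)\leq R_k^{-1000}$ for all $x\in V$.
		\item If $k\geq1$, then $m_k$ is integer-valued and $50R_k^2\,\EE\, m_k(x,i)^2\leq v_k$ for all edges.
	\end{enumerate}
	The decoder knows only $b_k$. The field $q_k$ consists of the charges that remain to be treated,
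	and $m_1,\dots,m_k$ record the dipoles created so far.

	Let $b_0(x)$ be the representative of $\partial\xi(x)\bmod1$ in $(-\frac12,\frac12)$ if there is one, and $\chi(x)/2$ otherwise.
	Set $q_0\coloneqq b_0-\partial\xi$.
	If $q_0(x)\neq0$, then $\abs{\xi}\geq\frac18$ on one of the four edges at $x$, and this has probability at most $4\cdot8^4\kappa$.
	So (a)--(d) hold for $k=0$.
	Now assume that they hold up to the index $k$, and write $R$, $b$, $q$ for $R_k$, $b_k$, $q_k$.
	All test functions below are taken at scale $R$.

	\emph{Step 1: Construction.}
	Let $A$ be the set of all $y\in V$ such that $\abs{\applied{\psi^4_S}{b}}\geq\frac12$ for some test function $\psi_S^4$ with $S\subseteq B(y,R^6)$.
	For each $R^{11}$-cluster $\Gamma$ of $A$ choose, by a rule that depends only on $\Gamma$,
	a set $S(\Gamma)\subseteq\Gamma$ of least cardinality such that every point of $\Gamma$ is within distance $R^{10}$ of $S(\Gamma)$.
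	If $\Gamma$ has diameter at most $R^{12}$ and $\abs{S(\Gamma)}\leq30$, let $c_\Gamma$ be the integer nearest to
	$\applied{\psi^{10}_{S(\Gamma)}}{b}$, with ties broken towards zero, provided that this integer has modulus at most $R^4$.
	In all other cases let $c_\Gamma\coloneqq0$. We set
	\[ c\coloneqq\sum_\Gamma c_\Gamma\,\delta_{\min\Gamma},\qquad b_{k+1}\coloneqq b-c,\qquad u\coloneqq q-c. \]
	The field $u$ is supported in $Y\coloneqq A\cup\supp q$.
	Call an $R^{11}$-cluster $\Pi$ of $Y$ \emph{removable} if it has diameter at most $R^{12}$ and $\sum_{y\in\Pi}u(y)=0$, and define
	\[
		m_{k+1}\coloneqq\sum_{\Pi\text{ removable}}\ \sum_{y\in\Pi}u(y)\,\gamma_{y,\min\Pi},
		\qquad q_{k+1}\coloneqq u-\partial m_{k+1}.
	\]
	Thus $q_{k+1}$ vanishes on the removable clusters and equals $u$ elsewhere.

	The fields $m_{k+1}$ and $q_{k+1}$ are integer-valued, and (a) holds because $c$ is a function of $b$.
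	A change of sign of $(\xi,\chi)$ preserves $A$, $Y$ and removability, so the new fields are odd.
	Whether $y\in A$ is determined by $b$ on $B(y,2R^6)$.
	The value $c(y)$ is determined by $A$ and $b$ on $B(y,2R^{12})$,
	and the values of $m_{k+1}$ and $q_{k+1}$ at position $y$ are determined by $Y$ and $u$ on $B(y,3R^{12})$.
	So the new fields are $R^{13}$-local. Finally, $\abs{q_{k+1}}\leq\abs{u}\leq2R^4$ and
	\begin{align}
		\label{eq:flow-bound}
		\abs{m_{k+1}(x,i)}\leq\sum_{y\in B(x,R^{12})}\abs{u(y)}\leq R^{29}.
	\end{align}
	This proves (b).

	\emph{Step 2: Good vertices.}
	We call $x\in V$ \emph{good} if the following two conditions hold:
	\begin{enumerate}
		\item[(G1)] The set $\supp q\cap B(x,R^{13})$ does not contain $31$ points with pairwise distances greater than $2R$.
		\item[(G2)] Every test function $\psi=\psi_S^a$ with $S\subseteq B(x,R^{13})$ satisfies $\abs{\applied{\psi}{b-q}}<\frac14$.
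	\end{enumerate}
	By locality and (c), condition (G1) fails with probability at most
	\[ (9R^{26}\cdot R^{-1000})^{31}\leq R^{-30100}. \]

	To treat (G2), fix a test function $\psi$ and $j\in\{0,\dots,k\}$, and let $\lambda\coloneqq31000\cdot2^{j+3}\log R$.
	Since $2^k\leq\log R$, it follows from \eqref{eq:test-functions} that $50R^3\norm{\lambda\nabla\psi}_\infty\leq1$. Therefore
	\[
		\EE\exp\big(\pm\lambda\applied{\nabla\psi}{m_j}\big)\leq\exp\big(\lambda^2v_j\norm{\nabla\psi}_2^2\big)
		\leq\exp(C4^jv_j\log R)\leq R.
	\]
	The first inequality is Lemma~\ref{lem:concentration}(b) if $j\geq1$.
	For $j=0$ it follows from independence and $\eu^t\leq1+t+t^2$.
	By Markov's inequality,
	\[ \PP\big(\abs{\applied{\nabla\psi}{m_j}}\geq2^{-j-3}\big)\leq2R^{-30999}. \]
	According to (a) we have $\applied{\psi}{b-q}=-\sum_{j\leq k}\applied{\nabla\psi}{m_j}$, and $\sum_{j\leq k}2^{-j-3}<\frac14$.
	So a given test function violates (G2) with probability at most $2(k+1)R^{-30999}\leq R^{-30998}$.
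	There are at most $2(9R^{26})^{30}\leq R^{781}$ test functions in (G2). Altogether,
	\begin{align}
		\label{eq:bad}
		\PP(x\text{ is not good})\leq R^{-30000}=R_{k+1}^{-1000}.
	\end{align}

	\emph{Step 3: If $x$ is good, then $q_{k+1}(x)=0$.}
	Let $Z$ be a maximal subset of $\supp q\cap B(x,R^{13})$ with pairwise distances greater than $2R$.
	Then $\abs{Z}\leq30$, and the balls $B(z,2R)$, $z\in Z$, cover $\supp q\cap B(x,R^{13})$.
	Let $U\coloneqq B(x,R^{13}/2)$.
	If $y\in A\cap U$, then by (G2) a test function that witnesses $y\in A$ satisfies $\applied{\psi_S^4}{q}\neq0$.
	Hence $\supp q$ meets $B(y,R^6+R^5)$. It follows that
	\begin{align}
		\label{eq:cover}
		Y\cap U\subseteq\bigcup_{z\in Z}B(z,2R^6).
	\end{align}

	If $x\notin Y$, there is nothing to prove. Otherwise let $\Pi$ be the $R^{11}$-cluster of $Y$ that contains $x$.
	By \eqref{eq:cover}, the endpoints of a chain in $Y\cap U$ with steps of length at most $R^{11}$ have distance at most $30(4R^6+R^{11})$.
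	So a chain in $Y$ with such steps that starts at $x$ cannot leave $U$.
	Thus $\Pi\subseteq U$, and $\Pi$ has diameter at most $R^{12}$. Moreover,
	\begin{align}
		\label{eq:total-charge}
		\sum_{y\in\Pi}\abs{q(y)}\leq30\cdot9(2R)^2\cdot R\leq R^4.
	\end{align}
	It remains to show that $c$ and $q$ have the same sum over $\Pi$.

	The set $\Pi\cap\supp q$ is a union of $R^5$-clusters $\Lambda$ of $\supp q$, each of diameter at most $30(4R+R^5)\leq R^6$.
	Write $q(\Lambda)\coloneqq\sum_{y\in\Lambda}q(y)$ and call $\Lambda$ \emph{charged} if $q(\Lambda)\neq0$.
	Every point of $\Lambda$ is within distance $2R$ of a point of $Z$, and this point lies in $\Lambda$ as well.
	So $\psi^4_{Z\cap\Lambda}$ equals $1$ on $\Lambda$ and $0$ on the rest of $\supp q$.
	If $\Lambda$ is charged, (G2) yields $\abs{\applied{\psi^4_{Z\cap\Lambda}}{b}}>\frac34$, and hence $\Lambda\subseteq A$.
	Thus every charged $\Lambda$ lies in exactly one $R^{11}$-cluster of $A$.

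	The set $\Pi\cap A$ is a union of $R^{11}$-clusters of $A$. Let $\Gamma$ be one of them.
	It has diameter at most $R^{12}$, and $\abs{S(\Gamma)}\leq30$ by \eqref{eq:cover}.
	The function $\psi\coloneqq\psi^{10}_{S(\Gamma)}$ equals $1$ on $\Gamma$ and vanishes on $A\setminus\Gamma$ and on $Y\setminus\Pi$.
	By \eqref{eq:test-functions} and \eqref{eq:total-charge}, the clusters $\Lambda\subseteq\Pi$ that are not charged contribute in total at most
	\[ \frac{R^6}{R^{10}\log R}\cdot R^4<\frac14 \]
	in modulus to $\applied{\psi}{q}$. Together with (G2) this gives
	\[ \abs[\Big]{\applied{\psi}{b}-\sum_{\Lambda\subseteq\Gamma\text{ charged}}q(\Lambda)}<\frac12. \]
	The sum is an integer of modulus at most $R^4$, so it equals $c_\Gamma$.
	Summing over $\Gamma\subseteq\Pi$ we see that $\Pi$ is removable. Hence $q_{k+1}(x)=0$, and (c) follows from \eqref{eq:bad}.

	\emph{Step 4: The new dipoles.}
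	If $m_{k+1}(x,i)\neq0$, then $Y$ meets $B(x,R^{12})$.
	By \eqref{eq:cover}, either $x$ is not good or $\supp q$ meets $B(x,R^{13})$.
	This has probability at most $R^{-30000}+9R^{26-1000}\leq R^{-973}$. By \eqref{eq:flow-bound},
	\[ 50R_{k+1}^2\,\EE\, m_{k+1}(x,i)^2\leq50R^{60+58-973}\leq R^{-850}=v_{k+1}. \]
	This proves (d) and completes the induction.

	\emph{Step 5: The estimator.}
	Choose $k$ so large that $L^2R_k^{-1000}\leq R_0^{-850}$. By (c), $q_k$ vanishes identically outside an event of probability at most $R_0^{-850}$.
	When it does, we apply \eqref{eq:flux-formula} to $m_0+\dots+m_k$. Since $m_1,\dots,m_k$ have integer fluxes, we obtain
	\[ W_i(\xi)-\frac1L\applied{\tau_i}{b_k}\equiv\sum_{j=0}^k\applied{g}{m_j}\pmod1, \]
	where $g$ equals $1/L$ on the edges in direction $i$ and $0$ on the others.
	As $\norm{g}_2=1$, we have $\EE\applied{g}{m_j}^2\leq v_j$, by independence for $j=0$ and by Lemma~\ref{lem:concentration}(a) for $j\geq1$. Therefore
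	\[
		\Big(\EE\norm[\Big]{W_i(\xi)-\frac1L\applied{\tau_i}{b_k}}^2\Big)^{1/2}
		\leq\sum_{j=0}^kv_j^{1/2}+R_0^{-425}\leq v^{1/2}+3R_0^{-425},
	\]
	and $3R_0^{-425}\leq C\kappa^{2/5}$.
	For at least one value of $\chi$ the same bound holds conditionally on $\chi$.
	With this value fixed, $\applied{\tau_i}{b_k}/L$ is a function of $\partial\xi\bmod1$.
\end{proof}

\section{Coherent Information under General Noise}
\label{sec:general-noise}

We return to the code. Let $\mu$ be a symmetric probability vector on $\Z_N$ and let $\xi\in\Z_N^E$ have independent coordinates with law $\mu$.
The least root mean square error of an estimate of the fluxes, in units of $N$, is
\[ r_L(\mu)\coloneqq\max_{i=1,2}\ \min_{F\colon\Z_N^V\to\R/\Z}\big(\EE\norm{W_i(\xi)/N-F(\partial\xi)}^2\big)^{1/2}. \]
Let $\omega\coloneqq\eu^{2\pi\iu/N}$. The \emph{dual noise} is the symmetric probability vector
\[ \mu^*(l)\coloneqq\frac1N\abs[\Big]{\sum_{k\in\Z_N}\sqrt{\mu(k)}\,\omega^{kl}}^2,\qquad l\in\Z_N. \]
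We measure the width and the roughness of a probability vector $\rho$ on $\Z_N$ by
\begin{gather*}
	v(\rho)\coloneqq\sum_k\rho(k)\norm{k/N}^2,\qquad\kappa(\rho)\coloneqq\sum_k\rho(k)\norm{k/N}^4,\\
	J_n(\rho)\coloneqq\norm{\Delta^n\sqrt\rho}_2^2\qquad(n=1,2),
\end{gather*}
where $\Delta f(k)\coloneqq f(k+1)-f(k)$. Note that $\kappa\leq v$ and $J_2\leq4J_1$.
Two arcs of the cycle $\Z_N$ join a minimum point of $\rho$ to a maximum point, so the Cauchy--Schwarz inequality gives
\begin{align}
	\label{eq:max}
	\max\rho\leq\frac1N+\frac12\sum_k\abs{\Delta\rho(k)}\leq\frac1N+J_1(\rho)^{1/2}.
\end{align}

\begin{proposition}
	\label{prop:errors}
	One has
	\[
		r_L(\mu)\leq v(\mu)^{1/2}+C\kappa(\mu)^{2/5}
		\quad\text{and}\quad
		2\pi r_L(\mu^*)\leq J_1(\mu)^{1/2}+CJ_2(\mu)^{2/5}.
	\]
\end{proposition}

\begin{proof}
	Represent the coordinates of $\xi/N$ in $[-\frac12,\frac12]$, choosing between the two endpoints by independent fair coins.
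	Theorem~\ref{thm:flux} then gives the first estimate.
	By Parseval's identity, $J_n(\mu)=\sum_l\mu^*(l)\abs{2\sin(\pi l/N)}^{2n}$.
	Since $4\norm{t}\leq\abs{2\sin\pi t}$ and $2\pi\norm{t}\leq\abs{2\sin\pi t}+C\norm{t}^2$, we obtain
	\[ \kappa(\mu^*)\leq J_2(\mu)\qquad\text{and}\qquad2\pi v(\mu^*)^{1/2}\leq J_1(\mu)^{1/2}+C\kappa(\mu^*)^{1/2}. \]
	As $\kappa(\mu^*)\leq1$, the second estimate follows from the first one, applied to $\mu^*$.
\end{proof}

A good decoder for the dual noise forces the conditional law of $W(\xi)$ given the syndrome to be smooth.
To express this, set
\[ \cE_i\coloneqq\sum_{\sigma,w}\big(\sqrt{p(\sigma,w+\be_i)}-\sqrt{p(\sigma,w)}\big)^2. \]
Observe that $\cE_i$ is the expectation of $J_1(\rho)$, where $\rho$ is the conditional law of $W_i(\xi)$ given $\partial\xi$ and $W_{3-i}(\xi)$.

\begin{lemma}
	\label{lem:duality}
	For $i=1,2$ one has $\cE_i\leq4\pi^2r_L(\mu^*)^2$.
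\end{lemma}

\begin{proof}
	Let $\Psi(z)\coloneqq\prod_{e\in E}\sqrt{\mu(z(e))}$ for $z\in\Z_N^E$, and let
	\[ \hat\Psi(\eta)\coloneqq N^{-\abs{E}/2}\sum_z\Psi(z)\,\omega^{\applied{\eta}{z}} \]
	be its Fourier transform. Under the probability vector $\abs{\hat\Psi}^2$ the coordinates of $\eta$ are independent with law $\mu^*$.
	By symmetry of $\mu^*$ the same is true of the rotated flow
	\[ \zeta(x,1)\coloneqq\eta(x+\be_1,2),\qquad\zeta(x,2)\coloneqq-\eta(x+\be_2,1). \]
	Let $\square_x$ be the counterclockwise unit flow around the face with lower left corner $x$,
	and let $\ell_i$ be the unit flow in direction $i$ along the line $\{x_{3-i}=1\}$.
	These flows have no divergence, $W(\square_x)=0$ and $W(\ell_i)=\be_i$. From the definitions,
	\[ \partial\zeta(x)=\applied{\eta}{\square_x},\qquad W_1(\zeta)=\applied{\eta}{\ell_2},\qquad W_2(\zeta)=-\applied{\eta}{\ell_1}. \]
	Hence there is a function $F$ such that $\theta(\eta)\coloneqq\applied{\eta}{\ell_i}/N-F(\partial\zeta)$ satisfies $\EE\norm{\theta}^2\leq r_L(\mu^*)^2$.

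	Let $T$ be the unitary operator on $\ell^2(\Z_N^E)$ that multiplies the Fourier transform by $\eu^{2\pi\iu\theta}$.
	Every function of $\partial\zeta$ is a linear combination of the characters
	$\omega^{\applied{a}{\partial\zeta}}$ with $a\in\Z_N^V$.
	So $T$ is a linear combination of the translations by the flows $\ell_i+\sum_xa(x)\square_x$.
	In particular, it maps functions supported in $X_{\sigma,w}$ to functions supported in $X_{\sigma,w+\be_i}$.
	The restriction of $\Psi$ to $X_{\sigma,w}$ has norm $\sqrt{p(\sigma,w)}$, and therefore
	\[
		1-\frac{\cE_i}2=\sum_{\sigma,w}\sqrt{p(\sigma,w)\,p(\sigma,w+\be_i)}
		\geq\operatorname{Re}\applied{T\Psi}{\Psi}=\EE\cos2\pi\theta\geq1-2\pi^2\EE\norm{\theta}^2.
	\]
	This proves the claim.
\end{proof}

Smoothness is converted into entropy by the logarithmic Sobolev inequality on the line \cite[Thm~8.14]{lieb2001}.
With $h(u)\coloneqq-u\log u$ and $\lambda_t\coloneqq1+\frac12\log(2\pi t^2)$ it states that
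\begin{align}
	\label{eq:lsi}
	\int_\R h(f^2)\geq h(M)+M\lambda_t-2t^2\int_\R(f')^2,\qquad M\coloneqq\int_\R f^2,
\end{align}
for all real-valued $f\in H^1(\R)$ and all $t>0$. We need the following version for the cycle.

\begin{lemma}
	\label{lem:entropy}
	Let $\rho$ be a probability vector on $\Z_N$ and let $1\leq t\leq N$. Then
	\[ H(\rho)\geq\lambda_t-2(t^2+t)J_1(\rho)-5\sqrt{t/N}. \]
\end{lemma}

\begin{proof}
	After a rotation, $\rho$ attains its minimum at $0$. Set $u\coloneqq t\rho(0)\leq t/N$,
	$d_k\coloneqq(\Delta\sqrt\rho(k))^2$ and $J\coloneqq J_1(\rho)=\sum_kd_k$.
	On $[0,N]$ let $f$ be the piecewise linear interpolation of $\sqrt\rho$,
	and at distance $y$ from this interval let $f$ equal $\sqrt{\rho(0)}\,\eu^{-y/t}$.
	The two tails together contribute $u$ to $\int f^2$, $u/t^2$ to $\int(f')^2$, and $h(u)+u(1+\log t)$ to $\int h(f^2)$.

	On $[k,k+1]$ we have $\int(f')^2=d_k$ and $\int f^2=\bar\rho_k-d_k/6$, where $\bar\rho_k\coloneqq(\rho(k)+\rho(k+1))/2$.
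	The inequality $\log y\leq y-1$ shows, for $\bar\rho_k>0$, that
	\[ h(\bar\rho_k)-\frac{h(\rho(k))+h(\rho(k+1))}2\leq\frac{(\Delta\rho(k))^2}{4\bar\rho_k}\leq d_k. \]
	Since $h$ is concave and $h'\geq-1$ on $(0,1]$, we also have $\int_k^{k+1}h(f^2)\leq h(\bar\rho_k)+d_k/6$.
	Thus $\int_0^Nh(f^2)\leq H(\rho)+7J/6$.

	Now apply \eqref{eq:lsi}. Here $M=1-J/6+u$, so $h(M)\geq-2u$. As $\lambda_t\geq1+\log t$, we arrive at
	\[ H(\rho)\geq\lambda_t-\Big(2t^2+\frac{\lambda_t+7}6\Big)J-4u-h(u). \]
	The claim follows since $\lambda_t+7\leq12t$ and $4u+h(u)\leq5\sqrt u$.
\end{proof}

For $c\in(\R/N\Z)^2$ and $t>0$ let $G_{c,t}$ be the discrete Gaussian law on $\Z_N^2$ with
\[ G_{c,t}(w)\propto\exp\Big(-\frac{N^2}{2t^2}\sum_{i=1}^2\norm[\Big]{\frac{w_i-c_i}N}^2\Big). \]
We write $p_\sigma$ for the conditional law of $W(\xi)$ given $\partial\xi=\sigma$, and we abbreviate $H_L\coloneqq H(W(\xi)\mid\partial\xi)$.

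\begin{proposition}
	\label{prop:entropy-bounds}
	For $1\leq t\leq N$ one has
	\begin{align}
		\label{eq:lower}
		H_L\geq2+\log(2\pi t^2)-16\pi^2(t^2+t)\,r_L(\mu^*)^2-10\sqrt{t/N}.
	\end{align}
	Moreover, there is a map $c\colon\Z_N^V\to(\R/N\Z)^2$ such that, for all $t>0$,
	\begin{align}
		\label{eq:upper}
		H_L+\EE\, D\big(p_{\partial\xi}\mid G_{c(\partial\xi),t}\big)\leq2\log\big(1+\sqrt{2\pi}\,t\big)+\frac{N^2r_L(\mu)^2}{t^2}.
	\end{align}
\end{proposition}

\begin{proof}
	By the chain rule, and since conditioning reduces entropy,
	\[ H_L\geq H(W_1\mid\partial\xi,W_2)+H(W_2\mid\partial\xi,W_1). \]
	Applying Lemma~\ref{lem:entropy} to the conditional laws and averaging, we see that the $i$-th term is at least
	$\lambda_t-2(t^2+t)\cE_i-5\sqrt{t/N}$. So \eqref{eq:lower} follows from Lemma~\ref{lem:duality}.

	For \eqref{eq:upper}, let $c_i/N$ be a minimizer in the definition of $r_L(\mu)$.
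	The left hand side equals $-\EE\log G_{c(\partial\xi),t}(W(\xi))$.
	The normalizing constant of $G_{c,t}$ is at most $(1+\sqrt{2\pi}\,t)^2$ by comparison with an integral, and this gives the estimate.
\end{proof}

We can now show that every narrow and smooth error law places the code in an intermediate phase.

\begin{theorem}
	\label{thm:general}
	Let $\mu$ be a symmetric probability vector on $\Z_N$ with $v(\mu)\leq\delta$ and $J_1(\mu)\leq\delta$. Then, for all $L\geq2$,
	\[ \frac45\log\frac1\delta-C\leq I_L(\mu)\leq2\log N-\frac45\log\frac1\delta+C \]
	and
	\[ C^{-1}\delta^{-4/5}N^{-2}\leq P_L(\mu)\leq C\delta^{2/5}. \]
\end{theorem}

\begin{proof}
	Since $0\leq I_L\leq2\log N$ and $N^{-2}\leq P_L\leq1$, we may assume that $\delta\leq2^{-10}$.
	Then $\mu(0)\leq\frac34$ by \eqref{eq:max}, so $\delta\geq v(\mu)\geq1/(4N^2)$ and hence $N\geq\delta^{-2/5}$.
	By Proposition~\ref{prop:errors}, both $r_L(\mu)$ and $r_L(\mu^*)$ are at most $C\delta^{2/5}$.
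	In view of \eqref{eq:coherent-information}, the bounds on $I_L$ follow from \eqref{eq:upper} with $t=N\delta^{2/5}$
	and from \eqref{eq:lower} with $t=\delta^{-2/5}$.

	As $\max p_\sigma\geq\exp(-H(p_\sigma))$, Jensen's inequality gives $P_L\geq\exp(-H_L)=N^{-2}\exp(I_L)$.
	Finally, $P_L$ is at most the optimal probability of guessing $W_1$ from $\partial\xi$ and $W_2$.
	By \eqref{eq:max} and Lemma~\ref{lem:duality}, this probability is at most $1/N+\cE_1^{1/2}\leq C\delta^{2/5}$.
\end{proof}

Neither assumption on $\mu$ can be omitted. The uniform law has $J_1=0$ and $I_L=0$, while the point mass at zero has $v=0$ and $I_L=2\log N$.
An example to which the theorem applies is the uniform law on $\{-n,\dots,n\}$ with $1/\delta\leq n\leq\sqrt\delta\,N$ and $\delta<\frac14$.

\section{The Three Phases for Clock Noise}
\label{sec:clock}

For the noise \eqref{eq:clock} the two bounds of Proposition~\ref{prop:entropy-bounds} match asymptotically.
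The relevant width is
\[ s\coloneqq\frac{N}{2\pi\sqrt\beta}. \]
In this section the symbols $o$ and $O$ refer to the limit in which both $\beta$ and $s$ tend to infinity, with no relation between them.
They are uniform in $L$.

\begin{lemma}
	\label{lem:clock}
	One has
	\begin{align*}
		v(\mu_\beta)&=(1+o(1))\,s^2/N^2, & \kappa(\mu_\beta)&=O(s^4/N^4),\\
		J_1(\mu_\beta)&=(1+o(1))/(4s^2), & J_2(\mu_\beta)&=O(s^{-4}).
	\end{align*}
\end{lemma}

\begin{proof}
	The number $\sqrt{\mu_\beta(k)}$ is proportional to $\varphi(k/s)$, where
	\[ \varphi(x)\coloneqq\exp\Big(-\frac\beta2\Big(1-\cos\frac{x}{\sqrt\beta}\Big)\Big). \]
	For $\abs{x}\leq\pi\sqrt\beta$ we have $\varphi(x)\leq\eu^{-x^2/\pi^2}$, $\abs{\varphi'(x)}\leq\abs{x}\varphi(x)$ and $\abs{\varphi''(x)}\leq(1+x^2)\varphi(x)$.
	By periodicity, all three functions are bounded by $C\eu^{-x^2/20}$ for $\abs{x}\leq\pi\sqrt\beta+2$.
	Moreover, $\varphi$ and $\varphi'$ converge locally uniformly to $\eu^{-x^2/4}$ and its derivative.

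	Represent $\Z_N$ by $-N/2<k\leq N/2$ and apply the mean value theorem to the differences in $J_1$ and $J_2$.
	Then $N^2v/s^2$, $N^4\kappa/s^4$, $s^2J_1$ and $s^4J_2$ are quotients of Riemann sums of mesh $1/s$ with a common Gaussian majorant.
	The denominators converge to $\int\eu^{-x^2/2}$, so all four quotients are bounded.
	The first and the third converge to the means of $x^2$ and $x^2/4$ under the standard normal law, that is, to $1$ and $\frac14$.
\end{proof}

\begin{theorem}
	\label{thm:clock}
	For every $\varepsilon>0$ there is a number $K$ such that the following holds for $\mu=\mu_\beta$ whenever $K\leq\beta\leq N^2/K$ and $L\geq2$:
	\begin{enumerate}[\upshape (a)]
		\item One has $\abs{I_L(\mu_\beta)-\log(2\pi\beta/\eu)}\leq\varepsilon$.
		\item There is a map $c\colon\Z_N^V\to(\R/N\Z)^2$ such that $\EE\, D(p_{\partial\xi}\mid G_{c(\partial\xi),s})\leq\varepsilon$.
	\end{enumerate}
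\end{theorem}

\begin{proof}
	The assumptions give $\beta\geq K$ and $s^2\geq K/(4\pi^2)$, so we are in the regime of Lemma~\ref{lem:clock} as $K\to\infty$.
	In this regime $s/N\to0$. By Proposition~\ref{prop:errors},
	\begin{align*}
		Nr_L(\mu_\beta)&\leq(1+o(1))\,s+O\big(s\,(s/N)^{3/5}\big)=(1+o(1))\,s,\\
		2\pi r_L(\mu_\beta^*)&\leq\frac{1+o(1)}{2s}+O(s^{-8/5})=\frac{1+o(1)}{2s}.
	\end{align*}
	We apply Proposition~\ref{prop:entropy-bounds} with $t=s$ and obtain
	\[
		\log(2\pi\eu s^2)-o(1)\leq H_L\leq H_L+\EE\, D\big(p_{\partial\xi}\mid G_{c(\partial\xi),s}\big)\leq\log(2\pi\eu s^2)+o(1).
	\]
	This proves (b). It also proves (a), by \eqref{eq:coherent-information} and because $2\log N-\log(2\pi\eu s^2)=\log(2\pi\beta/\eu)$.
\end{proof}

Finally we place this regime between the two familiar ones.
Assertions (a) and (c) below follow from a counting argument of the type used in \cite{dennis2002}, which we include for completeness.

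\begin{corollary}
	\label{cor:three-phases}
	There is an absolute constant $K$ such that the following holds for every fixed $N>K$:
	\begin{enumerate}[\upshape (a)]
		\item If $\beta$ is sufficiently large, then $I_L(\mu_\beta)\to2\log N$ as $L\to\infty$.
		\item If $K\leq\beta\leq N^2/K$, then $1\leq I_L(\mu_\beta)\leq2\log N-1$ for all $L\geq2$.
		\item If $\beta>0$ is sufficiently small, then $I_L(\mu_\beta)\to0$ as $L\to\infty$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	(a) Let $\mu$ be any law with $a\coloneqq1-\mu(0)<(12\eu)^{-2}$.
	Given the syndrome, choose a flow $\xi'$ with $\partial\xi'=\partial\xi$ that has the fewest non-zero coordinates.
	The restriction of $\xi-\xi'$ to a connected component of its support has no divergence.
	If $W(\xi')\neq W(\xi)$, one of these restrictions has a non-zero flux, so the component has $n\geq L$ edges.
	The flow $\xi$ is non-zero on at least half of them, since otherwise we could improve $\xi'$ by replacing it with $\xi$ on this component.
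	Each edge meets at most six others, so there are at most $2L^2(6\eu)^n$ connected sets of $n$ edges. Hence
	\[ 1-P_L(\mu)\leq2L^2\sum_{n\geq L}(6\eu)^n\,2^na^{n/2}\to0. \]
	This applies to $\mu_\beta$ for large $\beta$, and Fano's inequality gives $H_L\to0$.

	(b) Apply Theorem~\ref{thm:clock}(a) with $\varepsilon=\frac12$, and enlarge $K$ so that $K\geq\eu^3$.

	(c) As $\beta\to0$ we have $\mu_\beta^*(0)\to1$.
	For small $\beta$ the proof of (a) therefore shows that $r_L(\mu_\beta^*)\to0$, and Lemma~\ref{lem:duality} gives $\cE_1+\cE_2\to0$.
	The sum $\cE_1+\cE_2$ is the expectation of a continuous non-negative function of $p_{\partial\xi}$
	that vanishes only at the uniform law on $\Z_N^2$.
	By compactness, $p_{\partial\xi}$ converges to the uniform law in probability. Thus $H_L\to2\log N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abbe2018}
E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. \textbf{1} (2018), 227--256.

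\bibitem{alba2009}
V.~Alba, A.~Pelissetto, and E.~Vicari, \emph{Quasi-long-range order in the 2D XY model with random phase shifts}, J. Phys. A \textbf{42} (2009), 295001.

\bibitem{bravyi2013}
S.~Bravyi and J.~Haah, \emph{Quantum self-correction in the 3D cubic code model}, Phys. Rev. Lett. \textbf{111} (2013), 200501.

\bibitem{dennis2002}
E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill, \emph{Topological quantum memory}, J. Math. Phys. \textbf{43} (2002), 4452--4505.

\bibitem{elitzur1979}
S.~Elitzur, R.~B. Pearson, and J.~Shigemitsu, \emph{Phase structure of discrete Abelian spin and gauge systems}, Phys. Rev. D \textbf{19} (1979), 3698--3714.

\bibitem{engelenburg2023}
D.~van Engelenburg and M.~Lis, \emph{An elementary proof of phase transition in the planar XY model}, Comm. Math. Phys. \textbf{399} (2023), 85--104.

\bibitem{fan2024}
R.~Fan, Y.~Bao, E.~Altman, and A.~Vishwanath, \emph{Diagnostics of mixed-state topological order and breakdown of quantum memory}, PRX Quantum \textbf{5} (2024), 020343.

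\bibitem{frohlich1981}
J.~Fr\"ohlich and T.~Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. \textbf{81} (1981), 527--602.

\bibitem{gacs1986}
P.~G\'acs, \emph{Reliable computation with cellular automata}, J. Comput. System Sci. \textbf{32} (1986), 15--78.

\bibitem{garban2024}
C.~Garban and A.~Sep\'ulveda, \emph{Statistical reconstruction of the GFF and KT transition}, J. Eur. Math. Soc. \textbf{26} (2024), 639--694.

\bibitem{garban2022}
C.~Garban and T.~Spencer, \emph{Continuous symmetry breaking along the Nishimori line}, J. Math. Phys. \textbf{63} (2022), 093302.

\bibitem{janson2004}
S.~Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms \textbf{24} (2004), 234--248.

\bibitem{jose1977}
J.~V. Jos\'e, L.~P. Kadanoff, S.~Kirkpatrick, and D.~R. Nelson, \emph{Renormalization, vortices, and symmetry-breaking perturbations in the two-dimensional planar model}, Phys. Rev. B \textbf{16} (1977), 1217--1241.

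\bibitem{kitaev2003}
A.~Yu. Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Physics \textbf{303} (2003), 2--30.

\bibitem{lieb2001}
E.~H. Lieb and M.~Loss, \emph{Analysis}, second ed., American Mathematical Society, Providence, RI, 2001.

\bibitem{mcbryan1977}
O.~A. McBryan and T.~Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. \textbf{53} (1977), 299--302.

\bibitem{mukherjee2026}
R.~Mukherjee and S.~Trebst, \emph{Nishimori threshold estimation for Bayesian inference and $\Z_q$ surface code decoding}, preprint, 2026, arXiv:2607.18374.

\bibitem{nishimori1981}
H.~Nishimori, \emph{Internal energy, specific heat and correlation function of the bond-random Ising model}, Progr. Theoret. Phys. \textbf{66} (1981), 1169--1181.

\bibitem{renes2018}
J.~M. Renes, \emph{Duality of channels and codes}, IEEE Trans. Inform. Theory \textbf{64} (2018), 577--592.

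\bibitem{rubinstein1983}
M.~Rubinstein, B.~Shraiman, and D.~R. Nelson, \emph{Two-dimensional XY magnets with random Dzyaloshinskii--Moriya interactions}, Phys. Rev. B \textbf{27} (1983), 1800--1811.

\bibitem{vijay2025}
A.~Vijay and J.~Y. Lee, \emph{Information critical phases under decoherence}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
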